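# Graphical Conditions for Angle Rigidity and Angle-Based Network Localization in Three Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Huang, Jing, Zhao, and Song recently proved that the unsigned angles between adjacent edges determine a generic planar framework up to similarity exactly when its graph contains a spanning Laman graph. This paper solves the corresponding problem in $\mathbb R^3$. A graph with $n$ vertices and $m$ edges has a generic realization that is determined by its angles if and only if it is bearing rigid in $\mathbb R^3$ and $2m\ge 3n-3$. The same condition characterizes angle rigidity. In contrast to the plane, uniqueness can depend on the generic realization, and we also characterize the graphs for which it holds in every generic realization. In each dimension $d\ge4$, the equivalence between local and global angle rigidity of graphs fails. As an application, we obtain necessary and sufficient conditions for angle-based localization of spatial sensor networks.

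## 1. Introduction

A sensor that observes the directions of its neighbors can compute the angles between them without knowing the orientation or handedness of its own coordinate frame. Angle rigidity theory [10] asks when these measurements determine the shape of a network, which is the central question in angle-based localization [9].

In the plane, the question was settled for generic frameworks by Huang, Jing, Zhao, and Song [8]. They showed that local, infinitesimal, and global angle rigidity are all equivalent to bearing rigidity, and hence to the existence of a spanning Laman subgraph. Their proof rests on a planar fact: one common bearing fixes the relative orientation of two frames up to a reflection. In space, the two frames can also rotate about that bearing.

Less is known in $\mathbb R^3$. Whiteley [16] characterized rigidity under bearings measured in a common frame. Chen and Cao [3] gave constructions of angle rigid frameworks. Presenza, Colombo, Mas, and Giribet [14] proved that infinitesimal angle rigidity is equivalent, under a non-degeneracy assumption, to infinitesimal rigidity under body-frame bearings. To our knowledge, no necessary and sufficient graphical condition has been given for local or global angle rigidity in space.

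We obtain such conditions from the observation that the angular velocities of the local frames themselves form a bearing-preserving motion. Several tools come from distance rigidity. We apply Lovász's hyperplane theorem [12] in the manner of Lovász and Yemini [13], compare tangent spaces of equivalent frameworks as Connelly does [4], and use partial reflections as Hendrickson does [7]. Induction by suppressing vertices of degree two is familiar from the proof of the molecular conjecture [11].

The contributions are the following.

- (i) We characterize the angle rigid graphs in $\mathbb R^3$ and prove that each has a generic realization that is globally angle rigid; see Theorems 3.3 and 3.7.
- (ii) We characterize the graphs whose generic realizations in $\mathbb R^3$ are all globally angle rigid. They include the Laman graphs, as well as graphs with only $\lceil 3(n-1)/2\rceil$ edges, which is optimal; see Theorem 3.6 and Corollary 3.8.
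- (iii) We show that local and global angle rigidity of graphs are equivalent in dimension $d\geq2$ if and only if $d\le3$; see Theorem 3.9.

Section 2 formulates the problem and reviews bearing rigidity. Section 3 presents the graphical conditions, Section 4 applies them to localization, and Section 5 concludes. The longer proofs are in the appendices.

*Notations:* Graphs $G=(V,E)$ are simple, with $n=|V|$ and $m=|E|$. The graph under study has $n\ge 3$, and subgraphs have at least one edge. Each edge is given a fixed orientation. For $y\in(\mathbb R^3)^V$ and $e=(i,j)$, put $y_e=y_j-y_i$ and $\bar y_e=(y_i+y_j)/2$. A configuration $p$ assigns distinct points to the vertices, and $b_e=b_e(p)=p_e/\|p_e\|$ is the bearing of $e$. It is *generic* if its coordinates are algebraically independent over $\mathbb Q$. We often use the fact that a rational identity over $\mathbb Q$ that holds at a generic point holds identically. The reflection with normal $N$ is $\sigma_N=I-2NN^\top/(N^\top N)$.

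## 2. Preliminaries

### 2.1. Problem formulation

The angle function $A_G(p)$ lists the cosines of the angles between all pairs of edges with a common vertex. Configurations $p$ and $q$ are *equivalent* if $A_G(p)=A_G(q)$. By comparing Gram matrices at each vertex, this holds exactly when there are *frames* $R_i\in \mathrm O(d)$ with
$$b_e(q)=R_i\,b_e(p)\qquad\text{for all } i\in V \text{ and all edges } e \text{ at } i. \tag{2.1}$$

A framework $(G,p)$ is *globally angle rigid* (GAR) if every equivalent configuration is similar to $p$, and *angle rigid* (AR) if this holds near $p$. It is *infinitesimally angle rigid* (IAR) if $\ker dA_G(p)$ consists of infinitesimal similarities. For generic $p$ these definitions agree with those of [8]. The constant rank argument of [1] shows that, for generic $p$, AR and IAR are equivalent and depend only on $G$. We then say that $G$ is AR.

**Definition 2.1.** A graph is *angle fixable* in $\mathbb R^d$ if some generic framework on it is GAR. It is *strongly angle fixable* if every generic framework on it is GAR.

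The first notion is the one used in [8], where the two are shown to coincide for $d=2$. From now on $d=3$ unless stated otherwise.

**Problem 1.** Characterize the graphs that are AR, angle fixable, and strongly angle fixable in $\mathbb R^3$.

### 2.2. Bearing rigidity theory

Let $p$ be generic. A *redrawing* is a vector $z\in(\mathbb R^3)^V$ such that $z_e=\lambda_e(z)p_e$ for every edge $e$. We call $\lambda_e(z)$ the *scale* of $e$. The redrawings $z_i=c+\lambda p_i$ are *trivial*, and $G$ is *bearing rigid* (BR) if there are no others. Each edge imposes two linear equations on $z$. If $\rho(G)$ is the rank of this system, then $G$ is BR exactly when $\rho(G)=3n-4$.

A *stress* assigns vectors $f_e\perp p_e$ to the edges so that $\sum_e f_e\cdot y_e=0$ for all $y$. The *excess* of $G$ is
$$\operatorname{ex}(G):=2m-3n+4=\dim\{\text{stresses}\}-\dim\big(\{\text{redrawings}\}/\{\text{trivial ones}\}\big). \tag{2.2}$$

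Three elementary facts will be used. The union of two BR graphs with a common edge is BR. A BR graph with at least three vertices is 2-connected. Attaching a path of length three between two distinct vertices of a BR graph gives a BR graph with the same excess.

**Lemma 2.2.** Let $p$ be generic.

- (a) $\rho(G)=\min\sum_F(3|V(F)|-4)$, where the minimum is over all partitions of $E$ into parts $F$. In particular, $G$ has a nonzero stress if and only if some subgraph has positive excess.
- (b) The maximal BR subgraphs, called *components*, partition $E$. Every stress is a sum of stresses supported on single components.
- (c) Two edges that have equal scales under every redrawing lie in the same component.

Part (a) is Whiteley's theorem [16]. Appendix A derives all three parts from [12].

## 3. Angle fixable graphs in three dimensions

### 3.1. Angle rigid graphs

Assign a velocity $\dot p_i$ and an angular velocity $\omega_i$ to each vertex. The rate of change of $b_e$, seen from its end $i$, is
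$$\xi_{ie}=\dot b_e-\omega_i\times b_e,\qquad \dot b_e=(I-b_eb_e^\top)\dot p_e/\|p_e\|.$$
Call $(\dot p,\omega)$ a *framed motion* if all $\xi_{ie}$ vanish. For a stress $f$, define
$$B_f(y,y')=\sum_e f_e\cdot(\bar y_e\times y'_e)=\tfrac12\sum_{e=(i,j)}f_e\cdot(y_i\times y_j'+y_i'\times y_j). \tag{3.1}$$
The two sums agree because $f$ annihilates the vector $(y_i\times y_i')_{i\in V}$. Thus $B_f$ is symmetric, and it vanishes when either argument is constant.

**Lemma 3.1.** Let $p$ be generic.

- (a) If all degrees are at least two, then $\dot p\in\ker dA_G(p)$ if and only if $(\dot p,\omega)$ is a framed motion for some $\omega$. This $\omega$ is unique.
- (b) A vector $\omega$ belongs to a framed motion if and only if it is a redrawing and $B_f(\omega,p)=0$ for every stress $f$.

*Proof.* Any two or three bearings at a vertex are linearly independent. Hence a first-order variation of these unit vectors preserves their inner products exactly when it is an infinitesimal rotation, which is then unique. This gives (a); compare [14].

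For (b), we have $\xi_{ie}=\xi_{je}$ exactly when $\omega_e\parallel p_e$. In that case both vanish exactly when $\dot p_e-\bar\omega_e\times p_e\parallel p_e$. This linear system in $\dot p$ is solvable exactly when every stress annihilates its right-hand side. ∎

A *circuit* is a minimal subgraph of positive excess. The triangle and $K_{2,3}$ are examples.

**Lemma 3.2.** Let $C$ be a circuit and let $p$ be generic.

- (a) $C$ is BR and $\operatorname{ex}(C)=1$. Its stress $f$ is unique up to a scalar and is nonzero on every edge.
- (b) $B_f(p,p)\ne0$.
- (c) For each edge $e$, the form $B_f$ is nondegenerate on the two-dimensional space of redrawings of $C-e$ modulo constants.

The proof is in Appendix B. A redrawing $\omega$ of $G$ has a single scale $\lambda_C(\omega)$ on each circuit $C$, and $B_f(\omega,p)=\lambda_C(\omega)B_f(p,p)$ for the stress $f$ of $C$. Consequently,
$$\lambda_C(\omega)=0\quad\text{for every framed motion }(\dot p,\omega)\text{ and every circuit } C. \tag{3.2}$$

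**Theorem 3.3.** A graph is AR in $\mathbb R^3$ if and only if it is BR in $\mathbb R^3$ and $2m\ge3n-3$.

*Proof.* Let $G$ be AR. Then it has two nonparallel edges, so an infinitesimal similarity that is a redrawing is a trivial redrawing. Since all redrawings preserve angles, $G$ is BR. If $\operatorname{ex}(G)=0$, there is no stress, so $\omega=p$ belongs to a framed motion. This is impossible, because infinitesimal similarities have constant $\omega$. Hence $\operatorname{ex}(G)\ge1$.

Conversely, let $G$ be BR with $\operatorname{ex}(G)\ge1$. It contains a circuit. In any framed motion, $\omega$ is a trivial redrawing, and it is constant by (3.2). After a uniform rotation is subtracted, $\dot p$ is a redrawing and is therefore trivial. ∎

For example, the 4-cycle is BR but not AR. By [14, Theorem 1], Theorem 3.3 is also the condition for generic infinitesimal bearing rigidity in $SE(3)$ when sensing is mutual.

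### 3.2. Strongly angle fixable graphs

Let $G$ be AR. By (2.2), every subgraph $H$ satisfies $\operatorname{ex}(H)\le\operatorname{ex}(G)$. Equality holds exactly when $H$ is BR and supports every stress of $G$. Two subgraphs with equality share a circuit. Since
$$\operatorname{ex}(H\cap H')+\operatorname{ex}(H\cup H')=\operatorname{ex}(H)+\operatorname{ex}(H'),$$
their intersection also has equality. This justifies the following definition.

**Definition 3.4.** The *core* of an AR graph $G$ is the smallest subgraph $K$ with $\operatorname{ex}(K)=\operatorname{ex}(G)$.

The core is an induced AR subgraph, it contains every circuit, and it is its own core.

**Lemma 3.5.** An AR graph that equals its core is strongly angle fixable.

The proof, in Appendices C and D, shows that neighboring frames in (2.1) can differ only by one specific reflection, and then excludes these reflections. Outside the core they cannot always be excluded.

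**Theorem 3.6.** A graph is strongly angle fixable in $\mathbb R^3$ if and only if it is AR and every vertex of degree at least three is incident with at least three edges of the core.

The proof is in Appendix E. It shows that such a graph is its core together with paths of length three, each joining two vertices that have degree at least three in the core.

### 3.3. Angle fixable graphs

Although an AR graph can have ambiguous generic realizations, it always has an unambiguous one.

**Theorem 3.7.** In $\mathbb R^3$, the following are equivalent:

- (a) $G$ is angle fixable;
- (b) $G$ is AR;
- (c) $2m\ge3n-3$, and $\sum_F(3|V(F)|-4)\ge3n-4$ for every partition of $E$.

The proof is in Appendix F. The minimum over partitions can be computed in polynomial time [15], so (c) can be tested efficiently.

Consider a triangle with a path of length three attached between two of its vertices. This graph is AR and its core is the triangle. By Theorems 3.6 and 3.7, some of its generic frameworks are GAR and others are not. Thus GAR is not a generic property in $\mathbb R^3$. This differs both from planar angle rigidity [8] and from distance rigidity in every dimension [6].

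**Corollary 3.8.** Every Laman graph is strongly angle fixable in $\mathbb R^3$. For each $n\ge3$, the least number of edges of an AR, angle fixable, or strongly angle fixable graph in $\mathbb R^3$ is $\lceil3(n-1)/2\rceil$.

*Proof.* Laman graphs are BR in every dimension [17]. A Laman graph has excess $n-2$, while its subgraphs on $n'$ vertices have excess at most $n'-2$. It is therefore AR and equal to its core.

The lower bound follows from Theorem 3.3. The triangle attains it for $n=3$. For larger $n$, start with $K_4$ minus an edge or with $K_{2,3}$, and attach paths of length three between the two vertices of degree three. Theorem 3.6 applies to these graphs. ∎

Finally, the equivalence of local and global rigidity extends no further.

**Theorem 3.9.** Let $d\ge2$. Every AR graph in $\mathbb R^d$ is angle fixable if and only if $d\le3$.

The case $d=2$ is proved in [8], and the case $d=3$ is Theorem 3.7. Appendix G gives a counterexample for each $d\ge4$.

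## 4. Application to sensor network localization

Let $\mathcal A\subseteq V$ be a set of anchors with known positions. The network $(G,p,\mathcal A)$ is *angle localizable* if $p$ is the only configuration that is equivalent to $p$ and agrees with it on $\mathcal A$.

**Corollary 4.1.** Suppose that there are at least four anchors and that they are pairwise adjacent. Some generic network on $G$ in $\mathbb R^3$ is angle localizable if and only if $G$ satisfies Theorem 3.7(c). Every generic network on $G$ is angle localizable if and only if $G$ satisfies the condition of Theorem 3.6.

*Proof.* A similarity that fixes four generic points is the identity, so GAR implies localizability. Conversely, an equivalent configuration is similar to $p$ on the complete graph of anchors. After a similarity it agrees with $p$ there, so localizability implies GAR. ∎

Adjacency of the anchors is needed only for necessity. By Corollary 3.8, about $3n/2$ links can suffice in space, whereas angle rigidity in the plane requires $2n-3$.

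## 5. Conclusions and future work

We characterized local angle rigidity and both forms of generic global angle rigidity in $\mathbb R^3$. We also showed that three is the last dimension in which the local and global problems have the same graphical answer.

The paper does not give a combinatorial characterization for $d\ge4$, and it assumes throughout that all angles at each vertex are measured. Arbitrary angle sets are only partly understood even in the plane [5]. A globally convergent distributed algorithm for the graphs of Theorem 3.6 also remains to be found.

## Appendix A. Proof of Lemma 2.2

We use the following theorem of Lovász [12]; a complete proof is in [15].

**Theorem A.1.** Let $W_1,\dots,W_k$ be nonzero spaces of linear functionals on $\mathbb R^N$, defined over $\mathbb Q$. Let $p\in\mathbb R^N$ be generic, and put $W^\circ=\{\phi\in W:\phi(p)=0\}$. Then
$$\dim\sum_aW_a^\circ=\min\sum_P\Big(\dim\sum_{a\in P}W_a-1\Big),$$
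where the minimum is over all partitions of $\{1,\dots,k\}$ into parts $P$.

For $F\subseteq E$, let $W_F$ be spanned by the coordinates of the maps $y\mapsto y_e$, $e\in F$. Then $\dim W_F=3r(F)$, where $r$ is the graphic rank. The space $W_F^\circ$ annihilates exactly those $y$ that satisfy $y_e=\lambda p_e$ on $F$ for a common $\lambda$.

Apply Theorem A.1 to the spaces $W_e$. For an optimal partition,
$$\rho(G)\le\sum_F\rho(F)\le\sum_F(3r(F)-1)=\rho(G).$$
Hence $\rho(F)=3r(F)-1$ for each part, which forces $F$ to be connected and BR. Moreover, the rank is additive over the parts, so every stress splits over them. This proves (a) and (b).

For (c), let $e,h$ be the two edges, and replace $W_e,W_h$ by the single space $W_{\{e,h\}}$. By hypothesis, the left side of Theorem A.1 is unchanged. So some optimal partition has $e$ and $h$ in one part. ∎

## Appendix B. Proof of Lemma 3.2

(a) Deleting an edge shows that $\operatorname{ex}(C)\le2$. Thus $\sum_i(3-\deg i)=4-\operatorname{ex}(C)>0$, and some vertex $w$ has degree at most two. Since $\operatorname{ex}(C-w)=\operatorname{ex}(C)+3-2\deg w\le0$, we get $\deg w=2$ and $\operatorname{ex}(C)=1$.

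By minimality, a stress that vanishes on one edge is zero. Orient the edges at $w$ as $(a,w)$ and $(w,c)$. A stress takes a common value $f_w$ on them, normal to the plane of $p_a,p_w,p_c$. The stress is therefore unique up to a scalar, and $C$ is BR by (2.2).

(b) If $p_w$ moves within this plane, $f$ remains a stress. The two edges at $w$ contribute
$$f_w\cdot(y_a\times y_c)+f_w\cdot(y_{aw}\times y_{wc}) \tag{B.1}$$
to $B_f(y,y)$. For $y=p$, this is a nonconstant function of $p_w$. So $B_f(p,p)$ does not vanish at a generic point.

(c) The space is two-dimensional by (2.2). Suppose first that an end $u$ of $e=(u,v)$ has degree two, with other neighbor $x$. Let $y_u=p_u-p_x$, and let $y$ vanish elsewhere. Then $y$ is a redrawing of $C-e$ with $B_f(y,y)=0$ and
$$2B_f(y,p)=f_e\cdot\big(y_u\times(p_v-p_x)\big)\ne0.$$
Hence the form is nondegenerate.

Now suppose that neither end of $e$ has degree two, and that the form is degenerate. By (b) it has rank one. Let $z$ span its radical.

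Take any vertex $w$ of degree two and move $p_w$ within its plane. The restrictions of the redrawings to $V(C)\setminus\{w\}$ do not change, and we use them to identify the spaces of redrawings. The determinant of the form remains zero. Differentiating it shows that $B_f(z,z)$ has zero derivative.

By (B.1), the varying part of $B_f(z,z)$ is a nonzero multiple of the signed area of the triangle $z_a,z_w,z_c$. This triangle has a fixed base, and its other sides are parallel to $p_{aw}$ and $p_{wc}$. These two directions can be turned independently. Turning one side at unit rate changes the area at a rate of $\pm\frac12$ times the squared length of that side. Hence $z_{aw}=z_{wc}=0$.

Thus all edges at vertices of degree two have scale $0$ under $z$ and scale $1$ under $p$. By Lemma 2.2(c), they lie in one component $K$ of $C-e$, and $\operatorname{ex}(K)=0$. Vertices outside $K$ have degree at least three, so
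$$\sum_{i\in V(K)}(3-\deg_Ki)=4,\qquad \sum_{i\in V(K)}(3-\deg_Ci)\ge3.$$
The edges outside $K$ therefore have at most one end in $V(K)$ in total. This contradicts the 2-connectivity of $C$. ∎

## Appendix C. Motions after the deletion of an edge

Let $H$ be AR and let $e=(i,j)$ be an edge of $H$. Define $\Pi_e(H,p)\subseteq b_e^\perp\oplus b_e^\perp$ as the space of pairs $(X,Y)=(\xi_{ie},\xi_{je})$ arising from framed motions $(\dot p,\omega)$ of $H-e$. For such a motion and any stress $f$ of $H$,
$$X-Y=\omega_e\times b_e,\qquad \tfrac12\|p_e\|\,f_e\cdot(X+Y)=-B_f(\omega,p). \tag{C.1}$$
The second identity is the equation $\sum_hf_h\cdot\dot p_h=0$, combined with $f_h\cdot\dot p_h=f_h\cdot(\bar\omega_h\times p_h)$ for $h\ne e$.

**Lemma C.1.** Let $H$ be AR and let $p$ be generic.

- (a) If $q$ is equivalent to $p$ with frames $R_i$, then $q$ is similar to a generic configuration, and $\Pi_e(H,q)=\{(R_iX,R_jY):(X,Y)\in\Pi_e(H,p)\}$.
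- (b) If $A_H(q^k)\to A_H(p)$, then after applying similarities, a subsequence of $q^k$ converges to a configuration equivalent to $p$.

*Proof.* Let $D=3|V(H)|-7$. Every configuration is similar to a *normalized* one, in which $q_1=0$, $q_2$ is on the first axis, $q_3$ is in the plane of the first two axes, and $\|q\|=1$. The normalized configurations form a bounded semialgebraic set of dimension $D$, defined over $\mathbb Q$. Since $dA_H(p)$ has rank $D$, the point $\alpha=A_H(p)$ has transcendence degree $D$.

(a) The coordinates of $\alpha$ are algebraic over those of $q$. So the normalized copy of $q$ has transcendence degree $D$, and a generic similarity makes it generic. Every rational polynomial that vanishes at $\alpha$ therefore vanishes on the image of $A_H$ near $p$ and near $q$. These polynomials define a variety whose tangent space at $\alpha$ has dimension $D$. Hence $dA_H(p)$ and $dA_H(q)$ both have this tangent space as their image.

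Consider an array of vectors $\xi_{kh}\perp b_h$, one for each vertex $k$ and edge $h$ at $k$. As in Lemma 3.1(a), it arises from some $(\dot p,\omega)$ exactly when the first-order change of angles that it induces lies in the image of $dA_H(p)$. The frames $R_k$ preserve the induced change. They therefore map the arrays arising at $p$ onto those arising at $q$. Restricting to arrays supported on $e$ proves (a).

(b) Let $\Gamma$ be the graph of $A_H$ over the normalized configurations. The semialgebraic set $\overline\Gamma\setminus\Gamma$ is defined over $\mathbb Q$ and has dimension less than $D$ [2, Section 2.8]. It thus contains no point with second component $\alpha$. Every limit point of the normalized sequence $(q^k,A_H(q^k))$ consequently lies in $\Gamma$. ∎

**Lemma C.2.** Let $p$ be generic, let $H$ be BR, and suppose that $\rho(H-e)=\rho(H)-1$. Let $z$ be a nontrivial redrawing of $H-e$. Let $N$ be a unit normal to $p_e$ and $z_e$, and put $\zeta=N\times b_e$. Then
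$$\Pi_e(H,p)=\mathbb R(\zeta,\zeta)\oplus\{(xN,yN):(x,y)\in\Lambda\}$$
for a subspace $\Lambda\subseteq\mathbb R^2$. If $H-e$ has no nonzero stress, then $\Lambda=\mathbb R^2$. Otherwise, $\Lambda$ is zero or a line other than $x=\pm y$.

*Proof.* The motion $(\dot p,\omega)=(z,0)$ gives a nonzero multiple of $(\zeta,\zeta)$. In every framed motion of $H-e$, $\omega$ is a combination of $p$, $z$, and a constant. So $X-Y\parallel N$ by (C.1), which gives the decomposition. Every stress $f$ of $H$ has $f_e\parallel N$, because $f_e$ is orthogonal to $p_e$ and $z_e$.

Suppose that $H-e$ has no nonzero stress. Then both $\omega=z$ and $\omega=p$ occur in framed motions. The first gives $x\neq y$. The unique stress of $H$ is that of a circuit through $e$, so the second gives $x=y\ne0$ by (C.1) and Lemma 3.2(b). Thus $\Lambda=\mathbb R^2$.

Now suppose that $H-e$ contains a circuit. Choose $z$ to vanish on the component $K$ of $H-e$ that contains it. By (3.2), $\omega$ is a multiple of $z$ plus a constant. Constant $\omega$ gives only multiples of $(\zeta,\zeta)$. So either $\Lambda=0$, or $\Lambda$ is spanned by a pair coming from a motion with $\omega=z$. In the latter case $x\ne y$, and it remains to prove that $x+y\ne0$.

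By (3.2), $z$ has scale zero on every circuit of $H-e$. By Lemma 2.2(b) and (c), $K$ therefore supports every stress of $H-e$. Replace $K$ by a BR graph $\tilde K$ of excess zero on the same vertices, adding one new generic vertex if $|V(K)|$ is odd. Such a graph is obtained from an edge by attaching paths of length three. Call the resulting graph $\tilde H$.

On $K$ we have $\omega=0$, so $\dot p$ is a trivial redrawing there. The motion thus extends to $\tilde H-e$ with the same $(X,Y)$. The graph $\tilde H-e$ has one nontrivial redrawing modulo trivial ones, and its excess is $\operatorname{ex}(H-e)-\operatorname{ex}(K)=-1$. By (2.2) it has no nonzero stress. Hence $\tilde H$ has a unique stress $f$, supported on a circuit $C$ through $e$.

If $x+y=0$, then $B_f(z,p)=0$ by (C.1). Suitably normalized, $f$ and $z$ are rational functions of $p$, so this identity persists near $p$. At the configuration $p+tz$, with $t$ small, $f$ is still the stress and $z$ is still the redrawing that vanishes on $\tilde K$. Hence $B_f(z,p+tz)=0$, and so $B_f(z,z)=0$.

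The restriction of $z$ to $C-e$ is nontrivial, since $z_e\not\parallel p_e$. We have shown that it lies in the radical of $B_f$, which contradicts Lemma 3.2(c). ∎

## Appendix D. Proof of Lemma 3.5

**Lemma D.1.** Let $G$ be an AR graph equal to its core, and let $e=(i,j)$ be an edge. There is a nonzero vector $N_e(p)\perp p_e$, rational in $p$, with the following properties for generic $p$.

- (a) $N_e(Mp)\parallel M^{-\top}N_e(p)$ for all matrices $M$ near $I$.
- (b) For every equivalent $q$ and every choice of frames, $R_i^\top R_j$ is either $I$ or $\sigma_{N_e(p)}$.

*Proof.* Equip $\Pi_e$ with the bilinear form $X\cdot X'-Y\cdot Y'$. We will find an AR subgraph $H$ containing $e$, and a vector $N_e$ satisfying (a), such that the radical of $\Pi_e(H,p)$

- contains $(\zeta,\zeta)$, where $\zeta=N_e\times b_e$, and
- consists of pairs with $X=Y$.

This suffices. By Lemma C.1(a), the pair $(R_i\zeta,R_j\zeta)$ lies in the radical at $q$, and the second property also holds at $q$. So $R_i^\top R_j$ fixes both $\zeta$ and $b_e$, which is (b).

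*Case 1. Some stress of $G$ is nonzero on $e$.* Let $H$ be a minimal subgraph with such a stress. It is BR by Lemma 2.2(b), and hence AR.

Suppose that the values $f_e$ of the stresses of $H$ fill the plane $b_e^\perp$. By minimality, a stress that vanishes on any edge $h$ vanishes on $e$. All the maps $f\mapsto f_h$ then have rank two and the same kernel, which must be zero. Thus $\operatorname{ex}(H)=2$, and $H$ has a vertex of degree two. At that vertex $f_h$ is confined to a line, a contradiction.

The values $f_e$ therefore form a line, so $\rho(H-e)=\rho(H)-1$. By Lemma C.2, the radical is exactly $\mathbb R(\zeta,\zeta)$, with $N_e=p_e\times z_e$. Property (a) holds because $z\mapsto Mz$ carries redrawings of $p$ to redrawings of $Mp$.

*Case 2. Every stress of $G$ vanishes on $e$.* Take $H=G$. Then $\rho(G-e)=\rho(G)-2$. So $z\mapsto z_e$ induces an isomorphism from the redrawings of $G-e$, modulo trivial ones, onto $\mathbb R^3/\mathbb Rp_e$. Taking $\omega=0$ shows that $\Pi_e$ contains every pair $(X,X)$. Its radical therefore consists of such pairs.

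No component of $G-e$ contains all the circuits, since it would support every stress and hence contain the core. By Lemma 2.2(c), there are circuits $C_0,C_1$ for which $\lambda_{C_1}-\lambda_{C_0}$ is a nonzero functional on the redrawings of $G-e$. This functional vanishes on trivial redrawings, so it equals $z\mapsto N_e\cdot z_e$ for a unique $N_e\perp p_e$. This vector is rational in $p$ and satisfies (a).

By (3.2), every framed motion of $G-e$ has $N_e\cdot\omega_e=0$. Hence $X-Y\parallel N_e$, and $(\zeta,\zeta)$ lies in the radical. ∎

Given frames, call an edge $(i,j)$ a *mirror edge* if $R_i\ne R_j$. A *mirror cut* is a cut of exactly two edges, with at least two vertices on each side, such that on both edges $R_i^\top R_j$ is the reflection fixing their two bearings.

**Lemma D.2.** Let $G$ be BR, let $p$ be generic, and let $q$ satisfy (2.1). If every mirror edge lies in a mirror cut, then there are no mirror edges.

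*Proof.* We use induction on $n$. Suppose that there is a mirror cut with sides $V_1,V_2$ and reflection $\sigma_N$. Write its edges as $(i,j)$ and $(i',j')$, with $i,i'\in V_1$. These four vertices are distinct, because $G$ is 2-connected. Since
$$3n-4\le\rho(G[V_1])+\rho(G[V_2])+4,$$
both sides are BR.

We claim that neither side contains a mirror edge. Suppose that $|V_1|\ge3$. Then $G[V_1]$ is 2-connected, so a mirror cut that contains one of its edges has both edges in $G[V_1]$. Such a cut leaves $V_2\cup\{i,i'\}$ on one side, and thus restricts to a mirror cut of $G[V_1]$. The induction hypothesis gives the claim for $V_1$. The same argument applies to $V_2$.

If $|V_1|=2$ and $|V_2|\ge3$, then $R_j=R_{j'}$, and hence $R_i=R_{i'}$. The case with the sides exchanged is the same.

If both sides have two vertices, then $G$ is a 4-cycle. A mirror edge inside a side would make the other two edges a mirror cut, with reflection $\sigma_{N'}$ satisfying $(\sigma_N\sigma_{N'})^2=I$. Then $N=p_{ij}\times p_{i'j'}$ and $N'=p_{ii'}\times p_{jj'}$ would be parallel or orthogonal. They are not parallel, since $p$ is not planar. The identity $N\cdot N'=0$ fails for a planar quadrilateral without parallel sides, so it fails at generic $p$. This proves the claim.

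After an isometry of $q$, the frames equal $I$ on $V_1$ and $\sigma_N$ on $V_2$. As both sides are BR,
$$q_i-q_{i'}=\lambda_1(p_i-p_{i'}),\qquad q_j-q_{j'}=\lambda_2\sigma_N(p_j-p_{j'}),\qquad\lambda_1,\lambda_2>0.$$
The two cut edges are orthogonal to $N$ in both $p$ and $q$. Taking inner products with $N$ gives $(\lambda_1+\lambda_2)\,N\cdot(p_i-p_{i'})=0$. This is impossible, because the four points are not coplanar. ∎

*Proof of Lemma 3.5.* Let $q$ be equivalent to a generic $p$, and choose frames with as few mirror edges as possible. By Lemma D.1, each mirror edge $h$ carries the reflection $\sigma_{N_h(p)}$.

Around any cycle, the ordered product of these reflections is $I$. This rational identity also holds at $Mp$ for $M$ near $I$. Apply Lemma D.1(a), conjugate by $M^\top$, and put $S=M^{-1}M^{-\top}$. With $N_h=N_h(p)$, we obtain
$$\prod_h\Big(I-\frac{2N_hN_h^\top S}{N_h^\top SN_h}\Big)=I. \tag{D.1}$$
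This holds on an open set of symmetric matrices $S$, and hence identically in $S$.

Fix a mirror edge $e$, and let $E_e$ be the set of mirror edges $h$ with $N_h\parallel N_e$. No cycle meets $E_e$ in $e$ alone. Otherwise, since the factors of (D.1) are involutions, the factor of $e$ would be a product of the other factors. But it has a pole along the hyperplane $N_e^\top SN_e=0$, and they do not.

Hence $e$ lies in a minimal cut contained in $E_e$. All edges of this cut are orthogonal to $N_e$. In a generic configuration, three edges orthogonal to one vector must form a triangle, and a cut contains no triangle. Since $G$ is 2-connected, the cut has exactly two edges.

If one side of this cut were a single vertex $w$, replacing $R_w$ by $R_w\sigma_{N_e}$ would preserve (2.1) and remove two mirror edges. By our choice of frames, the cut is therefore a mirror cut.

By Lemma D.2, all frames are equal to one matrix $R$. Then $(R^\top q_i)_i$ is a redrawing of $p$. As $G$ is BR, $q$ is similar to $p$. ∎

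## Appendix E. Proof of Theorem 3.6

A strongly angle fixable graph is AR. So let $G$ be AR, with core $K$.

*Sufficiency.* The hypothesis implies that all vertices outside $K$ have degree two. The edges outside $K$ therefore form paths between distinct vertices of $K$. A path of length $k$ changes the excess by $3-k$. Each change is at most zero and their sum is zero, so every path has length three.

Let $q$ be equivalent to a generic $p$. By Lemma 3.5, we may assume that $q=p$ on $K$. The ends $u,v$ of a path have three independent bearings in $K$, so $R_u=R_v=I$. The first and last bearings $a,a'$ of the path are thus the same in $p$ and $q$.

The two interior angles determine the middle bearing $c$ up to reflection in $\operatorname{span}(a,a')$. In the equation
$$p_v-p_u=\ell_1a+\ell_2c+\ell_3a',$$
the condition $\ell_2>0$ excludes the reflected choice. The equation then determines the three lengths. Hence $q=p$.

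*Necessity.* Let $v$ have degree $\Delta\ge3$ and at most two edges in $K$. Let $U$ consist of $v$ and its neighbors, and let $E_v$ be the set of edges at $v$. If $v\in V(K)$, then $|U\cap V(K)|=3$. Otherwise $|U\cap V(K)|\le1$, since $K$ has maximum excess.

Let $\mathcal W$ be the space of vectors in $(\mathbb R^3)^V$ whose third coordinate is constant on $U$. It has dimension $3n-\Delta$. Let $p^0$ be a generic point of $\mathcal W$.

*Step 1. Every redrawing of $(G,p^0)$ is trivial.* Such a redrawing lies in $\mathcal W$. It is trivial on $K$, because $p^0$ restricted to $K$ is congruent to a generic configuration.

Restrict the spaces $W_F$ of Appendix A to $\mathcal W$. Apply Theorem A.1 to $W_{E(K)}$ and the spaces $W_e$ with $e\notin E(K)$. It suffices to prove that
$$\dim W_F-1\ge\rho(F)-|F\cap E_v| \tag{E.1}$$
whenever $F$ contains all or none of $E(K)$. Here $\rho$ is still the generic rank. Indeed, summing (E.1) over any partition gives at least $3n-4-\Delta=\dim\mathcal W-4$.

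Identifying $U$ to a single vertex shows that $\dim W_F$ is additive over the connected pieces of $F$. We may therefore assume that $F$ is connected. With $n_F=|V(F)|$ and $k=|U\cap V(F)|$,
$$\dim W_F-1=3n_F-4-\max(k-1,0).$$

Let $J$ be the set of edges in $E_v\setminus F$ whose other end lies in $V(F)$. Generic stresses are supported on $K$. Either $F\supseteq E(K)$, or $F\cup J$ has at most two edges of $K$. In both cases, adding $J$ creates no new stress, so $\rho(F\cup J)=\rho(F)+2|J|$.

- If $v\in V(F)$, then $k-1=|F\cap E_v|+|J|$ and $\rho(F)\le3n_F-4-2|J|$.
- If $v\notin V(F)$, then $k=|J|$ and $\rho(F)\le3n_F-4-\max(2|J|-3,0)$.

Each case gives (E.1).

*Step 2. Construction of a second configuration.* Fix the positions on $K$, and put $R_i=I$ there. Consider the map
$$(q_j,R_j)_{j\notin V(K)}\longmapsto\big(R_i^\top b_e(q)\big)_{e\notin E(K),\ i\in e},\qquad R_j\in \mathrm{SO}(3).$$
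Since $\operatorname{ex}(K)=\operatorname{ex}(G)$, its domain and target have equal dimension. A vector in the kernel of its differential at $(p^0,I)$ is a framed motion that vanishes on $K$. Step 1 gives first $\omega=0$ and then $\dot p=0$. The map is therefore locally invertible, uniformly for positions of $K$ near those in $p^0$.

Take a generic $p$ close to $p^0$. Let $\sigma$ be the reflection that fixes the bearings of two edges at $v$, chosen to be the two edges of $K$ if $v\in V(K)$. The edges at $v$ are coplanar in $p^0$, so $\sigma$ moves each of their bearings only slightly. We can thus find $(q,R)$ near $(p^0,I)$, with $q=p$ on $K$, such that
$$b_e(q)=R_ib_e(p)\quad(i\ne v),\qquad b_e(q)=R_v\sigma b_e(p)\quad(e\in E_v).$$
Hence $q$ is equivalent to $p$.

Suppose that a similarity maps $p$ to $q$. It fixes three noncollinear points of $K$, so it is the identity or the reflection in their plane. We have $U\ne V$, since otherwise every vertex would lie in a triangle and $G$ would equal $K$. So $p^0$ is not planar. As $p$ and $q$ are both close to $p^0$, the similarity is the identity. Then $R_v\sigma$ fixes three independent vectors, although its determinant is $-1$. This contradiction shows that $(G,p)$ is not GAR. ∎

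## Appendix F. Proof of Theorem 3.7

Statement (a) implies (b) by definition. Statements (b) and (c) are equivalent by Theorem 3.3 and Lemma 2.2(a). We prove that (b) implies (a) by induction on $n$. By Lemma 3.5, we may assume that $G$ differs from its core $K$.

*Step 1. Suppression of a vertex.* If $n'$ vertices and $m'$ edges lie outside $K$, then $2m'=3n'$. Some of these edges meet $K$, so some vertex $w\notin V(K)$ has degree two. Let $u,v$ be its neighbors.

The graph $G-w$ has the same stresses as $G$, and its excess is smaller by one. It therefore has exactly one nontrivial redrawing $z$ modulo trivial ones. We have $z_v-z_u\not\parallel p_v-p_u$, since otherwise $z$ would extend to $G$. Thus $e=(u,v)$ is not an edge of $G$, and $G'=G-w+e$ is BR. It contains $K$, so it is AR. By induction, some generic $(G',p')$ is GAR.

Apply Lemma C.2 to $G'$ and $e$, and write $b=b_e(p')$. There is a number $\gamma\ne0$ such that every $(X,Y)\in\Pi_e(G',p')$ satisfies
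$$(X-Y)\cdot\zeta=0,\qquad(X+Y)\cdot N=\gamma\,(X-Y)\cdot N. \tag{F.1}$$

Since $\gamma\ne0$, we can choose $t\in(0,1)$ so that $s=1-2t$ satisfies $|2\gamma-s|>1$. Choose also a unit vector $\nu\perp b$ with $\nu\cdot N\ne0$. Extend $p'$ to a configuration $p^\epsilon$ of $G$ by
$$p_w^\epsilon=p_u'+t\,p_e'+\epsilon\, t(1-t)\|p_e'\|\,\nu.$$
The bearings of $(u,w)$ and $(w,v)$ are then
$$a^0=b+\epsilon(1-t)\nu+O(\epsilon^2),\qquad c^0=b-\epsilon t\nu+O(\epsilon^2).$$

We claim that $(G,p^\epsilon)$ is GAR for all sufficiently small $\epsilon>0$. This will finish the proof, because the conditions on $t$ and $\nu$ are open, so $t,\nu,\epsilon$ can be chosen to make $p^\epsilon$ generic.

*Step 2. Linearization.* Suppose that along a sequence $\epsilon\to0$ there are configurations $q=q^\epsilon$ that are equivalent but not similar to $p^\epsilon$. We pass to subsequences without comment.

Let $a,c,b'$ be the bearings of $(u,w),(w,v),(u,v)$ in $q$. Then $\|a-c\|=\|a^0-c^0\|=\epsilon+O(\epsilon^2)$, and $b'$ lies on the short great-circle arc from $a$ to $c$. It follows that $A_{G'}(q)\to A_{G'}(p')$.

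By Lemma C.1(b), we may assume that $q\to p'$ on $V\setminus\{w\}$. After a further similarity, $q$ agrees with $p'$ at two fixed vertices of $G'$, and a third vertex stays in the plane that the three span in $p'$. For $i\ne w$, the frames from $p^\epsilon$ to $q$ tend to $I$, provided that we choose them in $\mathrm{SO}(3)$ at vertices of degree two.

Let $\eta$ be the distance from $(q_i,R_i)_{i\ne w}$ to $(p_i',I)_{i\ne w}$. If $\eta=0$, then $q_w$ is the intersection of the same two rays as $p_w^\epsilon$, so $q=p^\epsilon$. Hence $\eta>0$. The differences, divided by $\eta$, converge to a nonzero framed motion of $G-w$.

Let $(X,Y)\in\Pi_e(G',p')$ be the pair given by this motion. It is nonzero. Otherwise the motion would be a framed motion of $G'$, hence an infinitesimal similarity, and our normalization would force it to vanish. By the definition of $X$ and $Y$,
$$a-b'=a^0-b-\eta X+o(\eta),\qquad c-b'=c^0-b-\eta Y+o(\eta). \tag{F.2}$$
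The left sides are $O(\epsilon)$, so $\eta=O(\epsilon)$. Let $\eta/\epsilon\to\kappa\geq0$.

*Step 3. The case $\kappa>0$.* Divide (F.2) by $\epsilon$ and pass to the limit. Since $b'$ lies on the arc from $a$ to $c$, there are a unit vector $\nu'\perp b$ and a number $s'\in[-1,1]$ with
$$\nu'=\nu-\kappa(X-Y),\qquad s'\nu'=s\nu-\kappa(X+Y).$$
By (F.1), $\nu'\cdot\zeta=\nu\cdot\zeta$. Hence $\nu'\cdot N=\pm\,\nu\cdot N$.

With the plus sign, $X=Y$. Then (F.1) gives $s'=s$, so $X=Y=0$, a contradiction. With the minus sign, $\kappa(X-Y)\cdot N=2\nu\cdot N$. Then (F.1) gives $s'=2\gamma-s$, which contradicts $|s'|\le1$.

*Step 4. The case $\kappa=0$.* Substitute (F.2) into the exact identities
$$\|a-c\|^2=\|a^0-c^0\|^2,\qquad\det(a-b',c-b',b')=0=\det(a^0-b,c^0-b,b).$$
Divide by $\epsilon\eta$ and pass to the limit, using $b'=b+O(\eta)$ and $\eta=o(\epsilon)$.

The first identity gives $\nu\cdot(X-Y)=0$. By (F.1) and $\nu\cdot N\ne0$, we get $X=Y$ and $X\cdot N=0$. The second identity then gives $\det(\nu,X,b)=0$, so $X\parallel\nu$. Hence $X=Y=0$, again a contradiction. This proves the claim. ∎

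## Appendix G. Proof of Theorem 3.9

Let $d\ge4$. Take two disjoint complete graphs on vertex sets $V_1,V_2$, each of size $d+1$. Join two vertices of $V_1$ to $d-2$ vertices of $V_2$ by a complete bipartite graph. Let $p$ be generic in $\mathbb R^d$.

An infinitesimal angle motion preserves the shape of every triangle, so it acts on each $V_k$ as an infinitesimal similarity. Subtract the one on $V_1$, and let $\Omega$ be the skew-symmetric part of the one on $V_2$.

At each vertex, the edges of its complete graph span $\mathbb R^d$. A joining edge $e$ therefore satisfies $\dot b_e=0$ at its end in $V_1$, and $\dot b_e=\Omega b_e$ at its end in $V_2$. The joining edges span a space of dimension $d-1$, and a nonzero skew-symmetric matrix has rank at least two. So $\Omega=0$.

Each of the $d-2\ge2$ joined vertices of $V_2$ keeps its bearings to two fixed points, and so has zero velocity. The motion on $V_2$ is a scaling plus a translation with two fixed points, and hence vanishes. Thus the graph is AR.

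Now reflect $V_2$ in the hyperplane through the $d$ ends of the joining edges. Each vertex, together with all its neighbors, is either fixed or reflected. All angles are therefore preserved. The new configuration differs from $p$ but agrees with it on the $d+1$ affinely independent points of $V_1$, so it is not similar to $p$. Hence no generic framework on this graph is GAR. ∎

## References

[1] L. Asimow and B. Roth, *The rigidity of graphs*, Trans. Amer. Math. Soc., 245 (1978), pp. 279–289.

[2] J. Bochnak, M. Coste, and M.-F. Roy, *Real Algebraic Geometry*, Springer, 1998.

[3] L. Chen and M. Cao, *Angle rigidity for multiagent formations in 3-D*, IEEE Trans. Autom. Control, 68 (2023).

[4] R. Connelly, *Generic global rigidity*, Discrete Comput. Geom., 33 (2005), pp. 549–563.

[5] S. Dewar, G. Grasegger, A. Nixon, Z. Rosen, W. Sims, M. Sitharam, and D. Urizar, *Angular constraints on planar frameworks*, arXiv:2403.16145, 2024.

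[6] S. J. Gortler, A. D. Healy, and D. P. Thurston, *Characterizing generic global rigidity*, Amer. J. Math., 132 (2010), pp. 897–939.

[7] B. Hendrickson, *Conditions for unique graph realizations*, SIAM J. Comput., 21 (1992), pp. 65–84.

[8] J. Huang, G. Jing, K. Zhao, and Y. Song, *Equivalent graphical conditions for angle rigidity and angle-based network localization*, arXiv:2611.02764, 2026.

[9] G. Jing, C. Wan, and R. Dai, *Angle-based sensor network localization*, IEEE Trans. Autom. Control, 67 (2021), pp. 840–855.

[10] G. Jing, G. Zhang, H. W. J. Lee, and L. Wang, *Angle-based shape determination theory of planar graphs with application to formation stabilization*, Automatica, 105 (2019), pp. 117–129.

[11] N. Katoh and S. Tanigawa, *A proof of the molecular conjecture*, Discrete Comput. Geom., 45 (2011), pp. 647–700.

[12] L. Lovász, *Flats in matroids and geometric graphs*, in Combinatorial Surveys, Academic Press, 1977, pp. 45–86.

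[13] L. Lovász and Y. Yemini, *On generic rigidity in the plane*, SIAM J. Algebraic Discrete Methods, 3 (1982), pp. 91–98.

[14] J. F. Presenza, L. J. Colombo, I. Mas, and J. I. Giribet, *Angle-based localization and rigidity maintenance control for multi-robot networks*, arXiv:2604.11754, 2026.

[15] O. E. Raz and A. Wigderson, *Subspace arrangements, graph rigidity and derandomization through submodular optimization*, arXiv:1901.09423, 2019.

[16] W. Whiteley, *Some matroids from discrete applied geometry*, in Matroid Theory, Contemp. Math. 197, Amer. Math. Soc., 1996, pp. 171–311.

[17] S. Zhao, Z. Sun, D. Zelazo, M. H. Trinh, and H.-S. Ahn, *Laman graphs are generically bearing rigid in arbitrary dimensions*, in Proc. 56th IEEE Conference on Decision and Control, 2017, pp. 3356–3361.
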